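\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{}{}{\itshape}{}{\scshape}{. ---}{ }{}
\newtheoremstyle{dashrm}{}{}{\normalfont}{}{\scshape}{. ---}{ }{}
\theoremstyle{dash}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{dashrm}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mor}{\mathbf{Hom}_d(C,X)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{center}
{\large\bf ELLIPTIC CURVES ON THE SPINOR VARIETY\\[1mm]
AND THE RESIDUE THEOREM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\Large\bf Introduction}

\medskip

This note gives a short proof that the morphisms of a given degree from an
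elliptic curve to a spinor variety form an irreducible family.

We work over $\C$. Fix $n\geq2$, put $G=SO(2n)$, and let $X$ be the spinor
variety, that is, one of the two families of maximal isotropic subspaces of a
nondegenerate quadratic space of dimension $2n$. A class $\alpha\in A_1(X)$ is
determined by its degree $d$ against the ample generator of $\Pic(X)$, and
$\int_\alpha c_1(X)=2(n-1)d$. For a smooth elliptic curve $C$, we write $\Mor$
for the scheme of morphisms $C\to X$ of this class.

\begin{theo}\label{main}
For every $d\geq2$, the scheme $\Mor$ is irreducible. Its dimension is the
expected one, $2(n-1)d$, if $d\geq n-1$, and is $2(n-1)d+\binom{n-d}{2}$
otherwise.
\end{theo}

The case $d\geq n-1$ is the main theorem of N.~Perrin's paper \cite{Pe}. (The
pair $(n,d)=(2,1)$ has to be left out, since there is no morphism $C\to\p^1$ of
degree one.) A.~Iliev and D.~Markushevich \cite{IM} use the case $(n,d)=(5,6)$
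to study rank two bundles on the Fano threefold of degree $12$.

The idea of the proof is as follows. The big cell of $X$ is the vector space
$\Lambda^2\C^n$, so a morphism $C\to X$ which meets it is an elliptic function
with values in $\Lambda^2\C^n$. After a general translation by $G$, this
function has $d$ simple poles, with residues $u_i\wedge v_i$ of rank two. The
poles and residues determine it up to a constant, and the only constraint on
them is the residue theorem:
\begin{equation}\label{star}
u_1\wedge v_1+\cdots+u_d\wedge v_d=0.\tag{$\star$}
\end{equation}
Now take the $u_i$ and $v_i$ as the columns of an $n\times2d$ matrix. Equation
\eqref{star} says that the \emph{rows} lie in a Lagrangian subspace of
$\C^{2d}$. The Lagrangian subspaces form a single orbit of a connected group,
and irreducibility follows.

\begin{rema}
(i) Our contribution is the proof, not the statement. The argument of \cite{Pe}
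lifts curves to a Bott--Samelson resolution of $X$. B.~Pasquier and N.~Perrin
\cite{PP} gave a second proof, which covers many other homogeneous spaces and
already yields irreducibility in all degrees for $X$. They pass to an open
subset of $X$ which is a vector bundle over $\p^{n-1}$, stratify the morphisms
$C\to\p^{n-1}$ by the $h^1$ of the pulled back bundle, and estimate the
codimensions of the strata. Both proofs discard special families of curves by
comparing their dimensions with the lower bound from deformation theory. Here
a general translate of \emph{every} morphism lies in one explicit irreducible
family. We therefore need no stratification, no study of vector bundles of
higher rank on $C$ and no deformation theory, and irreducibility does not
depend on a dimension count.

(ii) Several ingredients are borrowed. The description of maps to flag
varieties by poles and principal parts comes from work on the topology of
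mapping spaces \cite{Gr,BHMM,Hu}. C.~Hillar and F.~Sottile \cite{HS} treat
skew-symmetric matrices of rational functions as rational curves in a
Grassmannian. D.~Cheong, I.~Choe and G.~Hitching \cite{CCH} use principal parts
to find the components of isotropic Quot schemes, in genus at least two and for
sufficiently negative degree. Kleiman's theorem serves to move curves in
\cite{Pe} and \cite{PP} too. Finally, the solutions of \eqref{star} form the
null cone of the symplectic group, whose irreducibility and dimension are
classical (see for instance \cite{KS}). We prove both in Section~\ref{residues}.
\end{rema}

\section{Spinor embedding}

Let $V=\C^n$ and let $S=\Lambda^{\rm even}V$. This algebra is commutative, so
the finite sums
$$e^A=1+A+\tfrac12A\wedge A+\cdots\qquad(A\in\Lambda^2V)$$
satisfy $e^{A+A'}=e^Ae^{A'}$. In particular $e^A$ is invertible in $S$. The
coordinates of $e^A$ are the Pfaffians of the principal submatrices of $A$. We
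use the classical model of $X$ by pure spinors, see \cite[Chapter III]{Ch} or
\cite[Section 2]{Ma}.

\begin{fact}
The ample generator of $\Pic(X)\simeq\mathbb{Z}$ embeds $X$ in $\p(S)$ as the
closure of the set $\{[e^A]:A\in\Lambda^2V\}$.
\end{fact}

Let $D$ be the hyperplane section of $X$ defined by the coordinate
$s_0:S\to\Lambda^0V=\C$. It is reduced and irreducible, because its class
generates $\Pic(X)$. In the affine chart $s_0\neq0$, the points $[e^A]$ form the
graph of a polynomial map on $\Lambda^2V$, which is closed. So $A\mapsto[e^A]$
is an isomorphism $\Lambda^2V\simeq X\setminus D$. Since $C$ is a smooth curve
and $X$ is projective, the formula $f=[e^A]$ is then a bijection between the
morphisms $f:C\to X$ with $f(C)\not\subset D$ and the rational functions $A$ on
$C$ with values in $\Lambda^2V$. The poles of $A$ are the points of $f^{-1}(D)$.

Fix a nowhere vanishing regular $1$-form $\omega$ on $C$, and write $\res_pA$
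for the residue of $A\omega$ at $p$. An element $R\in\Lambda^2V$ has \emph{rank
two} if $R=u\wedge v\neq0$ for some $u,v\in V$, or equivalently if $R\neq0$ and
$R\wedge R=0$.

\begin{lemm}\label{pole}
Let $f=[e^A]$ and $p\in C$. The divisor $f^*D$ has multiplicity one at $p$ if
and only if $A$ has a simple pole at $p$ whose residue has rank two.
\end{lemm}

\begin{proof}
Let $t$ be a local parameter at $p$, and let $m\geq0$ be the order of the pole
of $e^A$ at $p$. Then $t^me^A$ is regular and nonzero at $p$, and
$s_0(t^me^A)=t^m$. Hence $m$ is the multiplicity of $f^*D$ at $p$.

Suppose that $m=1$. Then $A$ has a pole at $p$, which is simple since $A$ is a
component of $e^A$. Write $A=R/t+A'$, where $A'$ is regular at $p$ and $R$ is a
nonzero multiple of $\res_pA$. The pole of $A\wedge A$ is also at most simple,
so $R\wedge R=0$.

Conversely, if $A=R/t+A'$ with $R$ of rank two and $A'$ regular, then
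$e^{R/t}=1+R/t$, and therefore
\begin{equation}\label{exp}
t\,e^A=(t+R)\,e^{A'}.
\end{equation}
The right-hand side is regular. It does not vanish, because $R\neq0$ and
$e^{A'}$ is invertible. Thus $m=1$.
\end{proof}

\section{Residues}\label{residues}

From now on $d\geq2$. Let $Z\subset V^{2d}$ be the set of solutions
$(u_1,\dots,u_d,v_1,\dots,v_d)$ of \eqref{star} such that $u_i\wedge v_i\neq0$
for all $i$, with its reduced structure.

\subsection{Irreducibility}

Give $W=\C^d\oplus\C^d$ the symplectic form
$\langle(a,b),(a',b')\rangle=\sum_i(a_ib'_i-a'_ib_i)$. For $k\geq0$, let
$N_k\subset W^k$ be the closed set of $k$-tuples of pairwise orthogonal vectors.

\begin{prop}\label{irr}
Each $N_k$ is irreducible, and $Z$ is a nonempty open subset of $N_n$. In
particular $Z$ is irreducible.
\end{prop}

\begin{proof}
Fix a Lagrangian subspace $L\subset W$. Vectors are pairwise orthogonal exactly
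when they lie in a common Lagrangian subspace, and $Sp(W)$ is transitive on
such subspaces. So $N_k$ is the image of the irreducible variety
$Sp(W)\times L^k$.

Let $w_1,\dots,w_n\in W$ be the rows of the matrix with columns
$u_1,\dots,u_d,v_1,\dots,v_d$. The $(j,k)$ coordinate of $\sum_iu_i\wedge v_i$
is $\langle w_j,w_k\rangle$. Thus the solution set of \eqref{star} is $N_n$, and
$Z$ is open in it. To get a point of $Z$, take $u_i=u$ and $v_i=c_iv$, where
$u\wedge v\neq0$ and the $c_i$ are nonzero numbers with sum zero.
\end{proof}

\subsection{Dimension}

Put $\varepsilon=\sum_{k=0}^{n-1}\max(k-d,0)$. Then $\varepsilon=0$ if
$d\geq n-1$, and $\varepsilon=\binom{n-d}{2}$ otherwise.

\begin{prop}\label{dim}
We have $\dim Z=2nd-\binom n2+\varepsilon$.
\end{prop}

\begin{proof}
The fibre of the projection $N_{k+1}\to N_k$ over a $k$-tuple is the orthogonal
of its span. For a general point of $N_k$, this span has the largest possible
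dimension, namely $\min(k,d)$. Hence
$$\dim N_{k+1}-\dim N_k=2d-\min(k,d)=2d-k+\max(k-d,0).$$
Now sum over $k=0,\dots,n-1$.
\end{proof}

\section{Choice of a translate}

Fix a point $o\in C$. Call $f\in\Mor$ \emph{transverse} if $f(o)\notin D$ and
the divisor $f^*D$ consists of $d$ distinct points.

We recall Kleiman's theorem \cite[Theorem 2]{Kl}. Let $Y\to X$ and $Y'\to X$ be
morphisms from irreducible varieties. For $g$ in a dense open subset of $G$, the
fibre product $gY\times_XY'$ is empty or of pure dimension
$\dim Y+\dim Y'-\dim X$, and it is smooth if $Y$ and $Y'$ are.

\begin{prop}\label{dense}
The transverse morphisms are dense in $\Mor$.
\end{prop}

\begin{proof}
Take any $f\in\Mor$ and a general $g\in G$. By Kleiman's theorem, $gf(o)$ is not
in $D$, the curve $gf(C)$ misses the singular locus of $D$ (which has
codimension at least two in $X$), and the preimage under $gf$ of the smooth
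locus of $D$ is finite and reduced. So $gf$ is transverse. Since $g\mapsto gf$
is a morphism $G\to\Mor$, the whole orbit of $f$ lies in the closure of the set
of transverse morphisms.
\end{proof}

\section{Irreducibility}

It remains to parametrize the transverse morphisms.

\subsection{Elliptic functions}

Let $B\subset(C\setminus\{o\})^d$ be the open set of $d$-tuples of distinct
points. The next lemma is the classical description of elliptic functions with
simple poles.

\begin{lemm}\label{ML}
For $(p_1,\dots,p_d)\in B$, the map
$a\mapsto(a(o),\res_{p_1}a,\dots,\res_{p_d}a)$ is an isomorphism
$$H^0(C,\oo_C(p_1+\cdots+p_d))\longrightarrow
\C\oplus\{r\in\C^d:r_1+\cdots+r_d=0\}.$$
These maps form an isomorphism of vector bundles on $B$.
\end{lemm}

\begin{proof}
The map is well defined by the residue theorem. A function in its kernel has no
pole and vanishes at $o$, so it is zero. By Riemann--Roch the source has
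dimension $d$, as does the target.

Let $\Delta_i\subset C\times B$ be the divisor $z=p_i$, where $z$ is the point
of $C$. Since the sources have constant dimension, they are the fibres of a
vector bundle, the direct image of $\oo(\sum\Delta_i)$ on $B$. Our maps are
given by restriction to $\{o\}\times B$ and to the $\Delta_i$, where $\omega$
trivializes $\oo(\Delta_i)|_{\Delta_i}$. So they form a morphism of vector
bundles.
\end{proof}

\subsection{The parametrization}

Consider the variety
$$T=\Lambda^2V\times B\times Z,$$
which is irreducible by Proposition~\ref{irr}. Let
$\tau=(A_0,(p_i),(u_i,v_i))\in T$. By Lemma~\ref{ML} tensored with $\Lambda^2V$,
there is a unique rational function $A_\tau$ on $C$, with simple poles at the
$p_i$ and no other pole, such that
$$A_\tau(o)=A_0\qquad\text{and}\qquad\res_{p_i}A_\tau=u_i\wedge v_i
\quad\text{for all }i.$$

\begin{prop}\label{param}
The formula $\Phi(\tau)=[e^{A_\tau}]$ defines a morphism $\Phi:T\to\Mor$. Its
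image is the set of transverse morphisms, and its nonempty fibres have dimension
$3d$.
\end{prop}

\begin{proof}
By Lemma~\ref{pole} we have $\Phi(\tau)^*D=p_1+\cdots+p_d$, so $\Phi(\tau)$ has
degree $d$ and is transverse. Conversely, let $f=[e^A]$ be transverse. By the
same lemma, $A$ has exactly $d$ poles, all simple and different from $o$, with
residues of rank two. These residues have sum zero, so $A=A_\tau$ for some
$\tau\in T$.

To choose such a $\tau$ is to order the poles and to write each residue as
$u\wedge v$. The pairs $(u,v)$ with a given nonzero product $u\wedge v$ form one
free orbit of $SL_2$. So the fibre over $f$ consists of $d!$ copies of
$(SL_2)^d$, and has dimension $3d$.

Finally we check that $\Phi$ is a morphism. We still write $\Delta_i$ for the
divisor $z=p_i$ of $C\times T$; these divisors are disjoint. By Lemma~\ref{ML},
the $A_\tau$ are the restrictions of one section $\cA$ of
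$\Lambda^2V\otimes\oo(\sum\Delta_i)$ on $C\times T$. Away from the $\Delta_i$,
the map $[e^{\cA}]$ is a morphism to $X$. Near a point of $\Delta_i$ we have
$\cA=(u_i\wedge v_i)/t+A'$, where $A'$ is regular and $t$ is a local equation of
$\Delta_i$, scaled by a unit so that $\omega/t$ has residue $1$ along
$\Delta_i$. Identity \eqref{exp}, with $R=u_i\wedge v_i$, shows that $te^{\cA}$
is regular and nowhere zero near this point. Hence $[e^{\cA}]$ extends to a
morphism $C\times T\to X$, which induces $\Phi$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{dense} and~\ref{param}, the irreducible variety $T$ has
dense image in $\Mor$. Therefore $\Mor$ is irreducible. By
Propositions~\ref{dim} and~\ref{param}, its dimension is
\[
\dim T-3d=\binom n2+d+\Bigl(2nd-\binom n2+\varepsilon\Bigr)-3d
=2(n-1)d+\varepsilon.\qedhere
\]
\end{proof}

\begin{small}
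\begin{thebibliography}{BHMM}

\bibitem[BHMM]{BHMM} C.~P.~Boyer, J.~C.~Hurtubise, B.~M.~Mann and R.~J.~Milgram,
\emph{The topology of the space of rational maps into generalized flag
manifolds}, Acta Math. 173 (1994), 61--101.

\bibitem[CCH]{CCH} D.~Cheong, I.~Choe and G.~H.~Hitching, \emph{Isotropic Quot
schemes of orthogonal bundles over a curve}, arXiv:2006.09528.

\bibitem[Ch]{Ch} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia
University Press, 1954.

\bibitem[Gr]{Gr} J.~Gravesen, \emph{On the topology of spaces of holomorphic
maps}, Acta Math. 162 (1989), 247--286.

\bibitem[HS]{HS} C.~J.~Hillar and F.~Sottile, \emph{Complex static
skew-symmetric output feedback control}, SIAM J. Control Optim. 51 (2013).

\bibitem[Hu]{Hu} J.~C.~Hurtubise, \emph{Holomorphic maps of a Riemann surface
into a flag manifold}, J. Differential Geom. 43 (1996), 99--118.

\bibitem[IM]{IM} A.~Iliev and D.~Markushevich, \emph{Parametrization of
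${\rm Sing}\,\Theta$ for a Fano 3-fold of genus 7 by moduli of vector bundles},
Asian J. Math. 11 (2007).

\bibitem[Kl]{Kl} S.~L.~Kleiman, \emph{The transversality of a general
translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[KS]{KS} H.~Kraft and G.~W.~Schwarz, \emph{Representations with a
reduced null cone}, in Symmetry: representation theory and its applications,
Progr. Math. 257, Birkh\"auser, 2014.

\bibitem[Ma]{Ma} L.~Manivel, \emph{On spinor varieties and their secants},
SIGMA 5 (2009), 078.

\bibitem[PP]{PP} B.~Pasquier and N.~Perrin, \emph{Elliptic curves on some
homogeneous spaces}, Doc. Math. 18 (2013), 679--706; arXiv:1105.5320.

\bibitem[Pe]{Pe} N.~Perrin, \emph{Courbes elliptiques sur la vari\'et\'e
spinorielle}, arXiv:math/0607260.

\end{thebibliography}
\end{small}

\end{document}
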